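\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\pax}{\partial_x}
\newcommand{\bh}{h_\sharp}
\newcommand{\bG}{\Gamma_\sharp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\ddt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Global existence and rupture for a thin film with surfactant]{Global existence and rupture for a thin film model with insoluble surfactant}
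\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a thin film that carries an insoluble surfactant and is subject to gravity, capillarity and van der Waals attraction. Every positive continuous film height and every nonnegative measure of surfactant, \emph{of any size}, generate a unique smooth solution, which either ruptures in finite time or converges to a steady state. We find the exact range of parameters in which the flat state attracts all nearby data, together with the optimal decay rate. Outside this range, arbitrarily small perturbations rupture. Inside it, we decide between decay and rupture for all data below a sharp energy threshold.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A \emph{surfactant} lowers the tension of a liquid surface. When it is unevenly distributed, the surface is pulled towards the regions of low concentration and drags the liquid along. In a very thin layer this \emph{Marangoni flow} competes with gravity and capillarity, which flatten the film, and with van der Waals attraction, which can tear it. The basic question is whether the film levels out or \emph{ruptures}, that is, touches the substrate in finite time.

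\medskip

The lubrication model of Jensen \& Grotberg \cite{JG} describes this situation through the film height $h$ and the surfactant concentration $\Gamma$. For the linear equation of state $\sigma(\Gamma)=1-\Gamma$ it reads
\begin{equation}\label{sys}
\begin{aligned}
h_t&=-\Big[-\frac{h^2}{2}\Gamma_x-\frac{\cG}{3}h^3h_x+\frac{\cS}{3}h^3h_{xxx}+\cA\frac{h_x}{h}\Big]_x,\\
\Gamma_t&=-\Big[\Gamma\Big(-h\Gamma_x-\frac{\cG}{2}h^2h_x+\frac{\cS}{2}h^2h_{xxx}+\frac{3\cA}{2}\frac{h_x}{h^2}\Big)-\cD\Gamma_x\Big]_x .
\end{aligned}
\end{equation}
The constants $\cG\ge0$, $\cS\ge0$, $\cA>0$ and $\cD>0$ measure gravity, capillarity, van der Waals forces and surface diffusion. We pose \eqref{sys} on $\TT=\RR/2\pi\mathbb Z$ and use it for all $\Gamma\ge0$. Even solutions solve the no-flux problem on $(0,\pi)$. The means of $h$ and $\Gamma$ are conserved and are denoted by $\bh$ and $\bG$. For $\cS>0$ the system is degenerate and of mixed order, and its two equations are coupled at top order.

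\medskip

Without van der Waals forces, global weak solutions were constructed by Garcke \& Wieland \cite{GW}, by Escher, Hillairet, Lauren\c{c}ot \& Walker \cite{EHLW11,EHLW12} and by Chugunova \& Taranets \cite{CT}. For $\cG=\cA=0$, Bruell \cite{B} proved local well-posedness and stability of the flat state in $H^{4\alpha}\times H^{2\alpha}$, $\alpha\in(7/8,1)$. The full system was treated by Bruell \& Granero-Belinch\'on \cite{BG}. Their Theorems 1 ($\cS=0$) and 2 ($\cS>0$) concern data satisfying an explicit smallness condition in the Wiener algebra. They give exponentially decaying global weak solutions, with uniqueness under an additional regularity hypothesis. The structural assumptions of these theorems amount to
\begin{equation}\label{old}
\cG>\frac{3\cA}{\bh^4},\qquad \bG<\frac23\bh,\qquad \bh\bG+\cD>\frac{\bh^2}{2}.
\end{equation}
For the scalar equation without surfactant, finite time rupture under van der Waals forces was proved by Chou \& Kwong \cite{CK}, and the energy levels of steady states were studied by Laugesen \& Pugh \cite{LP}. A recent threshold result for a different, supercritical scalar thin film equation is due to Bian \cite{Bian}. We know of no earlier result for \eqref{sys} on regularity up to rupture, on well-posedness for large rough data, or on the occurrence of rupture.

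\subsection{Aim and outline of the paper}
Our aim is to remove the restrictions on the data and the parameters, as far as the equation allows. For $\cS>0$ we prove that \eqref{sys} is well posed for all continuous $h_0>0$ and all measures $\Gamma_0\geq 0$, that rupture is the only possible singularity, and that every global solution converges. We replace \eqref{old} by the single condition
\begin{equation}\label{kappa}
\kappa:=\cS+\cG-\frac{3\cA}{\bh^4}>0,
\end{equation}
which is necessary and sufficient for the flat state to attract all nearby data. We also identify the sharp size condition in terms of the energy. Sufficiency of \eqref{kappa} is proved for $\cS=0$ as well.

The main step is to subtract from $h$ the solution of the thin film equation without surfactant, and to show that the remainder has finite energy up to a logarithm. This is in the spirit of Calder\'on's splitting for the Navier--Stokes equations \cite{Cal}. The subtracted solution comes from the method of Koch \& Lamm \cite{KL}; see also Chen, Hu \& Nguyen \cite{CHN}. The threshold is obtained by the potential well method of Payne \& Sattinger \cite{PS}, and convergence by Simon's method \cite{Si}.

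Section \ref{S:P} contains preliminaries. The results are stated in Section \ref{S:M} and proved in Sections \ref{S:1}--\ref{S:3}.

\section{Preliminaries}\label{S:P}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\TT)$ and $L^\infty(\TT)$. Integrals without limits are over $\TT$. We shall use the interpolation inequalities
\begin{equation}\label{GN}
\begin{gathered}
\|z_x\|^2\le\|z\|\|z_{xx}\|,\qquad \|z\|_\infty^2\le C\|z\|(\|z\|+\|z_x\|),\\
\|z_x\|_{L^4}^2\le3\|z\|_\infty\|z_{xx}\|,\qquad \|z\|_\infty\le C\big(\|z\|_{L^1}+\|z\|_{L^1}^{1/3}\|z_x\|^{2/3}\big).
\end{gathered}
\end{equation}
In the second one, $\|z\|+\|z_x\|$ may be replaced by $\|z_x\|$ if $z$ has mean zero. For small $t>0$, the notation $a(t)\lesssim t^{\alpha-}$ means that $a(t)\le C_\eta t^{\alpha-\eta}$ for every $\eta>0$.

The following lemma on systems of a single order is essentially known \cite{KL,CHN}. We prove the uniform version that we need.

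\begin{lem}\label{L:cont}
Let $n\in\{1,2\}$, let $O\subset\RR^N$ be open, and let $B\in C^\infty(O;\RR^{N\times N})$ have all its eigenvalues in the open right half-plane. Let $K\subset C(\TT;O)$ be compact. There are $T>0$ and a nondecreasing function $\varepsilon$ with $\varepsilon(0+)=0$ such that, for each $w_0\in K$, the problem
\[
w_t+(-1)^n\big(B(w)\pax^{2n-1}w\big)_x=0,\qquad w(0)=w_0,
\]
has a unique solution in $C([0,T]\times\TT;O)\cap C^\infty((0,T]\times\TT)$, and
\begin{equation}\label{eps}
\|w(t)-w_0\|_\infty+\sum_{l=1}^5t^{l/2n}\|\pax^lw(t)\|_\infty\le\varepsilon(t).
\end{equation}
The map $w_0\mapsto w$ is continuous from $K$ to $C^\infty((0,T]\times\TT)$. If $w_0$ is smooth, then $w$ is smooth up to $t=0$.
\end{lem}

\begin{proof}
Put $\nu=2n$ and $Q_t=[t/2,t]\times\TT$. Let $[\cdot]_{Q_t}$ be the H\"older seminorm of exponent $1/2$ for the distance $|x-x'|+|t-t'|^{1/\nu}$, and set
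\[
|F|_a=\sup_{t\le T}t^{a/\nu}\big(\|F\|_{L^\infty(Q_t)}+t^{1/(2\nu)}[F]_{Q_t}\big),\qquad \|z\|_*=|z|_0+|\pax^{\nu-1}z|_{\nu-1}.
\]
Let $\bar w$ be smooth, with values in a fixed compact neighbourhood $O'\subset O$ of the ranges of the elements of $K$. If $T$ is small depending on $\bar w$, the solution of $z_t+(-1)^n(B(\bar w)\pax^{\nu-1}z)_x=F_x$, $z(0)=z_0$, satisfies
\begin{equation}\label{lin}
\|z\|_*\le C_0\big(\|z_0\|_\infty+|F|_{\nu-1}\big),
\end{equation}
where $C_0\ge1$ depends only on $B$ and $O'$. To see this, rescale to $T=1$, which makes the derivatives of the coefficient small. Then $z=\xi_x$, where $\xi_t+(-1)^nB(\bar w)\pax^\nu\xi=F$ on the line. The fundamental solution of this parabolic system reproduces constants. Its $l$-th $x$-derivative, $l\le\nu$, is bounded by $C(t-s)^{-(1+l)/\nu}$ times a rapidly decreasing function of $|x-x'|/(t-s)^{1/\nu}$; see \cite{Ei} and \cite[Chapter 9]{Fr}. Since $\int_0^t(t-s)^{-1/\nu}s^{-1+1/\nu}ds$ is a finite constant, the right side of \eqref{lin} bounds $\|\xi_x(t)\|_\infty+t^{-1/\nu}\|\xi(t)-\xi(0)\|_\infty$. The interior Schauder estimate on cylinders of width $t^{1/\nu}$ then gives \eqref{lin}.

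If $\|w_0-\bar w\|_\infty\le\delta$, then $z=w-\bar w$ must solve this linear problem with
\[
F=(-1)^{n+1}\big[(B(\bar w+z)-B(\bar w))\pax^{\nu-1}z+B(\bar w+z)\pax^{\nu-1}\bar w\big].
\]
On the ball $\|z\|_*\le2C_0\delta$ we have $|F|_{\nu-1}\le C\delta^2+C(\bar w)T^{1/2}$, and $F$ has Lipschitz constant at most $C\delta+C(\bar w)T^{1/2}$. For small $\delta$ and $T\le T(\bar w,\delta)$, the contraction principle gives a solution that depends Lipschitz continuously on $w_0$. Iterated interior Schauder estimates give $t^{l/\nu}\|\pax^lw\|_\infty\le C_l\delta$ for all $l\geq1$.

For smooth $w_0$, the classical solution lies in the ball for a short time, so the two solutions agree. An arbitrary solution in the stated class is classical from every time $s>0$ on, and letting $s\to0$ identifies it with the one constructed. Finally, for each small $\delta$ the set $K$ is covered by finitely many $\delta$-balls with smooth centres. This gives the uniform time, the continuity at $t=0$, and \eqref{eps}.
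\end{proof}

\section{Reformulation of the problem and main results}\label{S:M}

\subsection{Reformulation}
Set
\[
m(h)=\frac{h^3}{3},\qquad W(h)=\frac{\cG}{2}h^2-\frac{\cA}{2h^2},\qquad p=-\cS h_{xx}+W'(h).
\]
In terms of the flux $j$ and the surface velocity $u$, system \eqref{sys} becomes
\begin{equation}\label{flux}
h_t+j_x=0,\quad \Gamma_t+(\Gamma u)_x=\cD\Gamma_{xx},\qquad
j=-mp_x-\frac{h^2}2\Gamma_x,\quad u=-\frac{h^2}2p_x-h\Gamma_x .
\end{equation}
Eliminating $p_x$ gives a second form of the surfactant equation:
\begin{equation}\label{va}
\Gamma_t+(\Gamma v)_x=(a\Gamma_x)_x,\qquad v=\frac{3j}{2h},\qquad a=\frac{h\Gamma}4+\cD .
\end{equation}
Let $V$ be the set of positive functions in $H^1(\TT)$ with mean $\bh$. For $h\in V$ we write $f=h-\bh$ and define
\begin{gather*}
\sF(h)=\int\Big(\frac{\cS}2h_x^2+W(h)-W(\bh)\Big),\qquad \sI(h)=\int\big(\cS h_x^2+W'(h)f\big),\\
\sE(h,\Gamma)=\sF(h)+\int\Gamma\log\frac{\Gamma}{\bG}\ \ge\ \sF(h).
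\end{gather*}
As in \cite{GW}, integration by parts shows that smooth positive solutions satisfy
\begin{equation}\label{energy}
\ddt\sE=-\sJ,\qquad \sJ=\int\Big(\frac{h^3}{12}p_x^2+h\Big(\Gamma_x+\frac h2p_x\Big)^2+\cD\frac{\Gamma_x^2}{\Gamma}\Big).
\end{equation}
The \emph{steady states} are therefore the smooth positive pairs for which $p$ and $\Gamma$ are constant. They satisfy $\sI(h)=\int pf=0$. The \emph{flat state} $(\bh,\bG)$ has energy zero.

\subsection{Main results}
For $\cS>0$, let $\cX$ be the set of pairs $(h_0,\Gamma_0)$ in which $h_0$ is positive and continuous and $\Gamma_0$ is a nonzero, nonnegative finite measure. Convergence in $\cX$ means uniform convergence of $h_0$ and weak-$*$ convergence of $\Gamma_0$. For $\cS=0$, let $\cX$ be the set of pairs of positive continuous functions, with the uniform topology. The subset with prescribed means $\bh,\bG$ is denoted by $\cX_\sharp$.

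\begin{definition}\label{D}
A solution on $[0,T)$ with data $(h_0,\Gamma_0)\in\cX$ is a pair $(h,\Gamma)\in C^\infty((0,T)\times\TT)^2$ with $h>0$ and $\Gamma\ge0$ that satisfies \eqref{sys} and converges to $(h_0,\Gamma_0)$ in $\cX$ as $t\to0$.
\end{definition}

No bound on the behaviour at $t=0$ is imposed. By \eqref{flux} and the strong maximum principle, $\Gamma>0$ for $t>0$.

\begin{theorem}[Well-posedness and the rupture alternative]\label{T1}
Let $\cS>0$. For every $(h_0,\Gamma_0)\in\cX$ there is a unique maximal solution, defined on an interval $[0,T_*)$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The film ruptures: $T_*<\infty$ and $\min_xh(t,x)\to0$ as $t\to T_*$.
\item[(b)] $T_*=\infty$, and the solution converges in $C^\infty(\TT)^2$ to a steady state as $t\to\infty$.
\end{enumerate}
If a sequence of data converges to $(h_0,\Gamma_0)$ in $\cX$, then for all $0<\tau<T<T_*$ the corresponding solutions eventually exist on $[0,T]$ and converge to $(h,\Gamma)$ in $C^\infty([\tau,T]\times\TT)^2$.
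\end{theorem}

For $\kappa>0$, let $\lambda_\sharp>0$ be the smaller eigenvalue of the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}\kappa\bh^3/3&\bh^2/2\\ \kappa\bG\bh^2/2&\bh\bG+\cD\end{pmatrix}.
\end{equation}

\begin{theorem}[Sharp stability criterion]\label{T2}
Let $\bh,\bG>0$.
\begin{enumerate}
\item[(i)] Let $\cS\ge0$ and $\kappa>0$. All data in a neighbourhood of $(\bh,\bG)$ in $\cX_\sharp$ generate a unique global solution, and for every $l\ge0$,
\begin{equation}\label{decay}
\|h(t)-\bh\|_{C^l}+\|\Gamma(t)-\bG\|_{C^l}\le C_le^{-\lambda_\sharp t}\qquad\text{for }t\ge1 .
\end{equation}
The rate $\lambda_\sharp$ cannot be increased.
\item[(ii)] Let $\cS>0$ and $\kappa\le0$. For every $\mu\in(0,\bh)$, the solution with data $(\bh+\mu\cos x,\bG)$ ruptures in finite time.
\end{enumerate}
\end{theorem}

For $\cS>0$, the neighbourhood in (i) contains all data for which $\|h_0-\bh\|_\infty+\|\Gamma_0-\bG\|_{L^1}$ is small. It also allows $\Gamma_0$ to consist of many equal, equally spaced Dirac masses. The next result says how large the data may be. Define
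\[
d=\inf\{\sF(h):\ h\in V,\ h\ne\bh,\ \sI(h)=0\}.
\]

\begin{theorem}[Sharp energy threshold]\label{T3}
Let $\cS>0$, and let $(h_0,\Gamma_0)\in\cX_\sharp$ satisfy $h_0\in H^1$ and $\Gamma_0\log\Gamma_0\in L^1$. Put $\sE_0=\sE(h_0,\Gamma_0)$.
\begin{enumerate}
\item[(i)] If $\sE_0<0$, the solution ruptures in finite time.
\item[(ii)] Let $\kappa>0$. Then $d>0$, and $d$ is the minimum of the energy over the nonflat steady states in $\cX_\sharp$. Suppose $\sE_0<d$. If $\sI(h_0)\ge0$, the solution is global and satisfies \eqref{decay}. If $\sI(h_0)<0$, it ruptures in finite time.
\end{enumerate}
\end{theorem}

The number $d$ is optimal, because a steady state of energy $d$ neither flattens nor ruptures. We also give a criterion with explicit constants.

\begin{cor}\label{C}
Let the data in Theorem \ref{T3} have period $2\pi/N$ for an integer $N\ge1$. Let $\theta\in(0,1)$ and $\cG_\theta=\cG-\cA\bh^{-4}(\theta^{-1}+\theta^{-2}+\theta^{-3})$. Assume that
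\[
\cS N^2+\cG_\theta>0,\qquad \min h_0>\theta\bh,\qquad \sE_0\sum_{n\ne0}\frac1{\cS N^2n^2+\cG_\theta}<\pi(1-\theta)^2\bh^2 .
\]
Then the solution is global, satisfies $h>\theta\bh$, and converges to the flat state in $C^\infty$.
\end{cor}

\begin{remark}
Take $h_0=\bh+\mu\sin Nx$ and $\Gamma_0=\bG+\mu'\cos Nx$ with $|\mu'|\le\bG$. As $N\to\infty$, we have $\sE_0=\frac\pi2\cS N^2\mu^2+O(1)$, and the sum in Corollary \ref{C} is asymptotic to $\pi^2/(3\cS N^2)$. For any values of the parameters with $\cS>0$, the corollary therefore applies for large $N$ whenever $|\mu|<\frac{\sqrt6}{\pi}\bh\approx0.78\,\bh$. The hypotheses of \cite[Theorem 2]{BG} require \eqref{old} and force $|\mu|+|\mu'|<\bh/25$.
\end{remark}

\begin{remark}
We use no estimate from \cite{BG}. In the arXiv version of that paper, the bound for the term $N_7$ in the case $\cS>0$ rests on the inequality
\[
\|\Theta\|_{\dot A^1}\|f\|_{\dot A^3}\le C\big(\|f\|_{\dot A^0}+\|\Theta\|_{\dot A^0}\big)\big(\|\Theta\|_{\dot A^2}+\|f\|_{\dot A^4}\big),
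\]
where $\|f\|_{\dot A^s}=\sum_n|n|^s|\hat f(n)|$. It fails for $f=\mu\cos Nx$ and $\Theta=\mu\cos N^2x$ as $N\to\infty$. This is one reason for working outside the Wiener algebra.
\end{remark}

\begin{remark}
Three limitations should be noted. Our size conditions are explicit only for data of finite energy and $\cS>0$, so we do not recover the numerical constants of \cite{BG}. Uniqueness is proved in the class of Definition \ref{D}, not among all distributional solutions. For $\cS=0$ we prove no large data result; in that case \eqref{sys} is not parabolic where $\cG h^4<3\cA$.
\end{remark}

\section{Proof of Theorem \ref{T1}: Well-posedness and the rupture alternative}\label{S:1}

Throughout this section $\cS>0$. We first solve the problem for smooth data. We then derive estimates that depend only on the bounds and modulus of continuity of $h_0$ and on the mass of $\Gamma_0$. They yield existence and uniqueness for general data, as well as the compactness needed for large times.

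\subsection{Smooth data}

\begin{lem}\label{L:smooth}
Smooth positive data generate a unique local smooth positive solution. Suppose that on a bounded interval $[t_0,t_1)$ this solution satisfies $h\ge c$ and
\[
\sup_t\big(\|h\|_{H^3}+\|\Gamma\|_{H^1}\big)+\int_{t_0}^{t_1}\big(\|h\|_{H^4}^2+\|\Gamma\|_{H^2}^2\big)dt\le C .
\]
Then it extends beyond $t_1$. For $\tau>0$, its $C^l$ norms on $[t_0+\tau,t_1)\times\TT$ are bounded in terms of $c,C,\tau,l$ and an upper bound for $t_1-t_0$.
\end{lem}

\begin{proof}
Put $w=\Gamma h^{-3/2}$. From \eqref{va} and $h_t=-\frac23(hv)_x$ we obtain
\[
w_t+vw_x+\frac{vh_x}{2h}w=h^{-3/2}(a\Gamma_x)_x .
\]
Thus the system takes the form
\[
h_t+(\cS mh_{xxx})_x=(\beta_0w_x+\beta_1h_x)_x,\qquad w_t-(aw_x)_x=\beta_2h_{xx}+Q .
\]
Here the $\beta_i$ are smooth functions of $(h,w)$, and $Q$ is a sum of terms $\beta(h,w)\xi\xi'$ with $\xi\in\{h_x,w_x\}$ and $\xi'\in\{h_x,w_x,h_{xxx}\}$.

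Fix $s\ge2$. The principal part is triangular, with diagonal entries $-\cS m\pax^4$ and $a\pax^2$. Where $h,a>0$, it therefore generates an analytic semigroup on $E_0=H^s\times H^s$ with domain $E_1=H^{s+4}\times H^{s+2}$. Let $E_\theta=[E_0,E_1]_\theta$ and $\theta\in(3/4,1)$. The principal part depends smoothly on $(h,w)\in E_\theta$, and the other terms map smoothly from $E_\theta$ to $E_\gamma$ for some $\gamma>0$. These are the hypotheses of Amann's theorem \cite[Section 12]{Am}; see also \cite[Section 2]{B}. It gives a unique local solution, depending continuously on the data in $E_\alpha$ for $\alpha\in(\theta,1)$. The maximum principle in \eqref{flux} keeps $\Gamma$ positive.

Let $\Lambda=1+\|w_x\|_\infty+\|h_{xxx}\|_\infty$. The hypotheses and \eqref{GN} bound $\int\Lambda^4dt$. Moser's product and commutator inequalities give
\begin{align*}
\ddt\|h\|_{H^{s+1}}^2+c\|h\|_{H^{s+3}}^2&\le C\|w\|_{H^{s+1}}^2+C\Lambda^2\big(\|h\|_{H^{s+2}}^2+\|w\|_{H^s}^2\big),\\
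\ddt\|w\|_{H^s}^2+c\|w\|_{H^{s+1}}^2&\le C\Lambda^2\|h\|_{H^{s+2}}^2+C\Lambda^4\big(\|h\|_{H^s}^2+\|w\|_{H^s}^2\big).
\end{align*}
Add a large multiple of the second inequality to the first, and use $\|h\|_{H^{s+2}}^2\le C\|h\|_{H^{s+1}}\|h\|_{H^{s+3}}$. We obtain
\[
X_s'+cX_{s+1}\le C\Lambda^4X_s,\qquad\text{where } X_s\simeq\|h\|_{H^{s+1}}^2+\|w\|_{H^s}^2 .
\]
Since $X_2$ is integrable in time, Gronwall's inequality and induction on $s$ bound every $X_s$ away from $t_0$. This proves the bounds and the continuation. It also shows that the existence time does not depend on $s$, so the solution is smooth.
\end{proof}

\subsection{\emph{A priori} estimates}
Fix a compact set $K\subset C(\TT;(0,\infty))$ and $M_0>0$. Constants may depend on $K$, $M_0$ and the parameters. For $h_0\in K$, let $k$ be the solution of
\[
k_t+(m(k)\phi)_x=0,\qquad \phi=\cS k_{xxx},\qquad k(0)=h_0,
\]
given by Lemma \ref{L:cont} with $n=2$. We define the remainder and its pressure, flux and velocity by
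\[
g=h-k,\quad q=-\cS g_{xx}+W'(h),\quad J=-mq_x-\frac{h^2}2\Gamma_x,\quad U=-\frac{h^2}2q_x-h\Gamma_x,
\]
where $m=m(h)$. With $\psi=h^2\phi/2$ and $r=(m(h)-m(k))\phi$, we have
\begin{equation}\label{split}
j=J+m\phi,\quad u=U+\psi,\quad g_t+(J+r)_x=0,\quad \Gamma_x=\frac{6J}{h^2}-\frac{4U}h .
\end{equation}
Set
\[
y=\int\big(mq_x^2+h^2q_x\Gamma_x+h\Gamma_x^2\big),\qquad R^2=y+\|J_{xx}\|^2+\|U_x\|^2+\int\Gamma U_x^2 .
\]
The quadratic form in $y$ has determinant $h^4/12$. Hence, while $h$ stays between two positive constants,
\[
y\simeq\|q_x\|^2+\|\Gamma_x\|^2\simeq\|J\|^2+\|U\|^2 .
\]

\begin{prop}\label{P}
There is $T=T(K,M_0)\in(0,1/e)$ with the following property. For smooth positive data with $h_0\in K$ and $\int\Gamma_0\le M_0$, the solution exists on $[0,T]$, satisfies $c\le h\le C$, and obeys
\begin{equation}\label{main}
\|g\|\lesssim t^{1/3-},\qquad \|g_x\|\lesssim t^{0-},\qquad y+\int_{t/2}^tR^2\,ds\lesssim t^{-1-}.
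\end{equation}
Its $C^l$ norms on $[\tau,T]\times\TT$ are bounded by constants $C_{l,\tau}$.
\end{prop}

\begin{proof}
We choose $\delta>0$ small and then $T$ small. We work on the largest subinterval of $[0,T]$ on which the solution exists and $\|g\|_\infty\le\delta$. There $h$ and $k$ lie between two fixed positive constants. Write $\ell=\log(1/t)$, and let $\varepsilon=\varepsilon(t)$ be as in \eqref{eps}. By \eqref{GN} and conservation of mass,
\begin{equation}\label{Gam}
\|\Gamma\|^2+\|\Gamma\|_\infty\le C(1+y)^{1/3},\qquad \int\Gamma\log\Gamma\le C\log(2+y).
\end{equation}

\emph{Step 1: the energy of the remainder.} Let $E=\int(\frac\cS2g_x^2+\Gamma\log\Gamma+1)$, so that $E\ge\frac\cS2\|g_x\|^2$. Using \eqref{split} and $y=-\int(Jq_x+U\Gamma_x)$, we find
\[
E'\le-y+\int q_xr-\int W''(h)h_x(J+r)+\frac12\int(h^2-k^2)\phi\,\Gamma_x-\frac12\int(k^2\phi)_x\Gamma .
\]
The last term is at most $C/t$, by \eqref{eps} and the bound on the mass. Since $\|\phi\|_\infty\le Ct^{-3/4}$ and $\|h_x\|\le\|g_x\|+Ct^{-1/4}$, it follows that
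\begin{equation}\label{E1}
E'+\tfrac12y\le C\big(t^{-3/2}\|g\|^2+\|g_x\|^2+t^{-1}\big).
\end{equation}
Next we multiply the equation for $g$ by $g$ and integrate by parts:
\[
\frac12\ddt\|g\|^2+\cS\int mg_{xx}^2=-\int\big(\cS h^2g_{xx}+mW''(h)-h\Gamma\big)h_xg_x+\frac12\int h^2\Gamma g_{xx}+\int g_xr .
\]
By \eqref{GN} and \eqref{eps},
\[
\|h_xg_x\|\le(3\delta+\varepsilon)\|g_{xx}\|+\varepsilon t^{-1/2}\|g\|,\qquad \Big|\int g_xr\Big|\le C\varepsilon\big(\|g_{xx}\|^2+t^{-1}\|g\|^2\big).
\]
For small $\delta$ and $T$, these bounds and \eqref{Gam} give
\begin{equation}\label{E2}
\ddt\|g\|^2+c\|g_{xx}\|^2\le C\varepsilon t^{-1}\|g\|^2+C(1+y)^{1/3}.
\end{equation}
Put $\Phi=\|g\|^2+t^{2/3}E$. We combine \eqref{Gam}--\eqref{E2} with
\[
Ct^{-1/3}\|g_x\|^2\le c\|g_{xx}\|^2+C't^{-2/3}\|g\|^2,\qquad \log(2+y)\le\ell+\log(2+ty).
\]
The result is
\[
\Phi'\le C\big(\varepsilon t^{-1}+t^{-5/6}\big)\Phi+t^{-1/3}\Big(C\ell+C(1+ty)^{1/3}-\tfrac12ty\Big)\le\frac{\Phi}{3t}+Ct^{-1/3}\ell ,
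\]
if $T$ is small. The data are smooth, so $t^{-1/3}\Phi\to0$ as $t\to0$. Integration gives $\Phi\le Ct^{2/3}\ell$, with a constant independent of the initial entropy. Together with \eqref{E1}, this yields
\begin{equation}\label{step1}
\|g\|^2\le Ct^{2/3}\ell,\qquad \|g_x\|^2+\int_{t/2}^ty\,ds\le C\ell .
\end{equation}
As $g$ has mean zero, $\|g\|_\infty^2\le Ct^{1/3}\ell$. Thus $\|g\|_\infty\le\delta/2$ if $T$ is small.

\medskip

\emph{Step 2: the dissipation.} Put $\zeta=\ell+ty\ge1$. We have $\|g_{xxx}\|\le Ct^{-1/2}\zeta^{1/2}$. By \eqref{GN}, \eqref{eps} and \eqref{step1},
\[
\|h_x\|_\infty\le Ct^{-1/4}\zeta^{1/8},\qquad \|(m\phi)_x\|_\infty+\|\psi_x\|_\infty+\|(\psi/h)_x\|_\infty\le Ct^{-1}\zeta^{1/8}.
\]
The function $\omega=m(h)-m(k)$ satisfies $\|\omega\|\le Ct^{1/4}$, $\|\omega_x\|\le C\zeta^{1/2}$ and
\[
\|\omega_{xx}\|\le C\big(\|g_{xx}\|+t^{-1/4}\zeta^{1/8}\|g_x\|+t^{-1/2}\|g\|\big)\le Ct^{-1/4}\zeta^{5/8}.
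\]
Hence $\|r_{xx}\|\le Ct^{-1}\zeta^{5/8}$. We also have, by \eqref{GN},
\begin{equation}\label{JU}
\|J_x\|+\|U\|_\infty\le Cy^{1/4}R^{1/2},\quad \|J\|_\infty\le Cy^{3/8}R^{1/4},\quad \|J_x\|_\infty\le Cy^{1/8}R^{3/4}.
\end{equation}
Differentiating $y$ gives
\[
y'=\int h_t(hq_x+\Gamma_x)^2+2\int J_xq_t+2\int U_x\Gamma_t=:I_1+I_2+I_3 .
\]
Since $h_t=-J_x-(m\phi)_x$ and $q_t=\cS(J+r)_{xxx}+W''(h)h_t$,
\[
I_1\le C\big(y^{9/8}R^{3/4}+t^{-1}\zeta^{1/8}y\big),\qquad I_2\le-\cS\|J_{xx}\|^2+C\big(t^{-2}\zeta^{5/4}+y^{1/2}R\big).
\]
The equation for $\Gamma$ splits $I_3$ into three terms:
\[
I_3=-2\int\Gamma U_x(U_x+\psi_x)-2\int U_x(U+\psi)\Gamma_x+2\cD\int U_x\Gamma_{xx}.
\]
The first is at most $-\int\Gamma U_x^2+Ct^{-2}\zeta^{1/4}$, by the bound on the mass. In the other two we insert $\Gamma_x=\chi-4U/h$, where $\chi=6J/h^2$. The third is then at most
\[
-c\|U_x\|^2+C\big(y^{1/2}R+t^{-1/2}\zeta^{1/4}y\big).
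\]
In the second term, the leading part $U^2U_x$ is an exact derivative. After integration by parts this term equals
\[
\int\Big(U^2\chi_x+2U(\psi\chi)_x-\frac83U^3(h^{-1})_x-4U^2(\psi/h)_x\Big).
\]
By \eqref{JU}, it is bounded by
\[
C\big(y^{9/8}R^{3/4}+t^{-1/4}\zeta^{1/8}y^{5/4}R^{1/2}+t^{-3/4}y^{3/4}R^{1/2}+t^{-1}\zeta^{1/8}y\big).
\]
We now apply Young's inequality and $y\le\zeta/t$. The largest power of $\zeta$ comes from the second summand, and we obtain
\begin{equation}\label{second}
y'+cR^2\le Ct^{-2}\zeta^{11/6}.
\end{equation}
In particular, $(\log\zeta)'\le Ct^{-1}\zeta^{5/6}$. By \eqref{step1}, the mean of $\zeta$ over $[t/2,t]$ is at most $C\ell$. Integrating from a time in this interval at which $\zeta\le C\ell$, we get
\[
\zeta(t)\le C\ell\exp(C\ell^{5/6})\lesssim t^{0-}.
\]
With \eqref{step1} and \eqref{second}, this proves \eqref{main}.

Finally, $q_x$ and $\Gamma_x$ are linear combinations of $J$ and $U$ whose coefficients are smooth functions of $h$. So \eqref{main} gives the hypotheses of Lemma \ref{L:smooth} away from $t=0$. Since $\|g\|_\infty\le\delta/2$, the interval under consideration is all of $[0,T]$, and the $C^l$ bounds follow.
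\end{proof}

We record two consequences of \eqref{Gam} and \eqref{main}:
\begin{gather}
\|\Gamma\|\lesssim t^{-1/6-},\quad \|\Gamma\|_\infty\lesssim t^{-1/3-},\quad \|\Gamma_x\|+\|g_{xxx}\|+\|J\|+\|U\|+\|r\|\lesssim t^{-1/2-},\label{cons}\\
\|\Gamma u-\cD\Gamma_x\|\le\|\Gamma\|_\infty\|U\|+\|\Gamma\|\|\psi\|_\infty+\cD\|\Gamma_x\|\lesssim t^{-11/12-}.\label{fluxb}
\end{gather}

\subsection{Existence}\label{ss:ex}
Let $(h_0,\Gamma_0)\in\cX$ with $h_0\in K$ and mass at most $M_0$. We enlarge $K$ to the compact set of all heat kernel mollifications of its elements, together with the elements themselves, and we mollify the data. By Proposition \ref{P}, a subsequence of the corresponding solutions converges in $C^\infty((0,T]\times\TT)$ to a solution of \eqref{sys} with the same bounds. The limit attains the data. Indeed,
\[
\|h(t)-h_0\|_\infty\le\varepsilon(t)+C\|g\|^{1/2}\|g_x\|^{1/2},\qquad
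\Big|\int z\,\Gamma(t)-\int z\,d\Gamma_0\Big|\lesssim\|z_x\|\,t^{1/12-}
\]
for every smooth $z$, the second bound being a consequence of \eqref{fluxb}.

\subsection{Uniqueness}
Let $(h_i,\Gamma_i)$, $i=1,2$, be solutions with the same data. By Lemma \ref{L:smooth} it suffices to show that they agree for small $t$.

The functions $h_i(s)$, for $s\ge0$ small, form a compact set $K$. Apply Proposition \ref{P} to the solutions started at time $s>0$ and let $s\to0$, using the continuous dependence in Lemma \ref{L:cont}. We find that both solutions satisfy \eqref{main}, \eqref{cons} and \eqref{fluxb}, with the same function $k$.

Let $\rho=1+tR_1+tR_2$. Then $\int_{t/2}^t\rho^2\lesssim t^{1-}$, so $t^{-9/10}\rho^2$ is integrable near $0$. From \eqref{GN} and \eqref{main} we get $\|g_x\|_\infty\lesssim t^{-1/8-}$ and $\|g_{xx}\|_\infty\lesssim t^{-3/8-}$. Hence, for both solutions,
\begin{equation}\label{small}
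t^{1/4}\|h_x\|_\infty+t^{1/2}\|h_{xx}\|_\infty+t\|\psi_x\|_\infty+t\|(m\phi)_x\|_\infty=o(1)\qquad\text{as }t\to0 .
\end{equation}
Since $v=\frac{3J}{2h}+\psi$, the bounds \eqref{JU} give
\[
\|v\|_\infty+\|u\|_\infty\lesssim t^{-3/4-}\rho,\qquad \|v_x\|_\infty\le\frac{o(1)}t+Ct^{-9/10}\rho,\qquad \|h_t\|_\infty\lesssim t^{-1-}\rho .
\]
Moreover,
\[
\|\Gamma_t\|\le\|\Gamma\|_\infty^{1/2}R+\|\Gamma\|\|\psi_x\|_\infty+\|u\|_\infty\|\Gamma_x\|+\cD\|\Gamma_{xx}\|\lesssim t^{-5/4-}\rho .
\]
The coefficient $b=3\Gamma_2/(2h_2)$ therefore satisfies
\begin{equation}\label{b}
\|b\|\lesssim t^{-1/6-},\quad\|b\|_\infty\lesssim t^{-1/3-},\quad\|b_x\|\lesssim t^{-1/2-},\quad\|b_t\|\lesssim t^{-5/4-}\rho .
\end{equation}

We compare the primitives of the two solutions. Define
\[
H=-\int_0^t(j_1-j_2)\,ds,\qquad Z=-\int_0^t\big(\Gamma_1u_1-\Gamma_2u_2-\cD(\Gamma_1-\Gamma_2)_x\big)ds,\qquad Y=Z-bH .
\]
Then $H_x=h_1-h_2$ and $Z_x=\Gamma_1-\Gamma_2$. As $j_1-j_2=J_1-J_2+r_1-r_2$, the bounds \eqref{cons} and \eqref{fluxb} give $\|H\|\lesssim t^{1/2-}$ and $\|Z\|\lesssim t^{1/12-}$. Thus
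\begin{equation}\label{init}
\Xi:=\|Y\|^2+t^{-7/8}\|H\|^2\lesssim t^{1/8-}.
\end{equation}
Put $X=\|H_{xx}\|+t^{-1/2}\|H\|$. By \eqref{GN},
\begin{equation}\label{X}
\|H\|\le t^{1/2}X,\quad\|H_x\|\le t^{1/4}X,\quad\|H\|_\infty\le Ct^{3/8}X,\quad\|H_x\|_\infty\le Ct^{1/8}X .
\end{equation}

\emph{The estimate for $H$.} With $\Psi'=mW''$, we have
\begin{align*}
\frac12\ddt\|H\|^2={}&-\cS\int H_{xx}(m(h_1)H)_{xx}+\frac12\int Z(h_1^2H)_{xx}-\int(\Psi(h_1)-\Psi(h_2))H_x\\
&-\int\Big(\cS(m(h_1)-m(h_2))h_{2,xxx}-\frac12(h_1^2-h_2^2)\Gamma_{2,x}\Big)H .
\end{align*}
By \eqref{small} and \eqref{X}, the first two terms are at most $-c\|H_{xx}\|^2+o(1)X^2+C\|Z\|X$. The last two are at most
\[
C\|H_x\|\Big(\|H_x\|+\|k_{xxx}\|_\infty\|H\|+\big(\|g_{2,xxx}\|+\|\Gamma_{2,x}\|\big)\|H\|_\infty\Big)=o(1)X^2 .
\]
Also $\|Z\|\le\|Y\|+o(1)X$. Differentiating the weight $t^{-7/8}$ produces the term $-\frac78t^{-15/8}\|H\|^2$, which completes the dissipation to a multiple of $X^2$. For small $t$ we obtain
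\begin{equation}\label{Hest}
\ddt\big(t^{-7/8}\|H\|^2\big)+ct^{-7/8}X^2\le Ct^{-7/8}\|Y\|^2 .
\end{equation}

\emph{The estimate for $Y$.} We use \eqref{va} and the identity $\Gamma_2(v_1-v_2)=-bH_t-\frac23bv_1H_x$. The term $bH_t$, which contains the fourth-order coupling, cancels in the equation for $Y$:
\begin{gather*}
Y_t+v_1Y_x=\frac{h_1}8\big((\Gamma_1+\Gamma_2)Z_x\big)_x+\cD Z_{xx}+F,\\
F=-(b_t+v_1b_x)H+\Big(\frac14\Gamma_2\Gamma_{2,x}-\frac13bv_1\Big)H_x .
\end{gather*}
By \eqref{cons}, \eqref{b} and \eqref{X}, we have $\|F\|\lesssim t^{-7/8-}\rho X$ and $\|(bH)_x\|\lesssim t^{-1/8-}X$.

Let $\bar a=\frac{h_1}8(\Gamma_1+\Gamma_2)+\cD$, so that $\|\bar a\|_\infty\lesssim t^{-1/3-}$. We multiply the equation by $Y$ and use $Y_x=Z_x-(bH)_x$. The two diffusion terms contribute at most
\[
-\int\bar aZ_x^2+\int\bar a|Z_x|\big(|(bH)_x|+C|h_{1,x}Y|\big)\le C\|\bar a\|_\infty\big(\|(bH)_x\|^2+t^{-1/2}\|Y\|^2\big).
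\]
The right side is $\lesssim t^{-7/12-}X^2+t^{-5/6-}\|Y\|^2$. The transport term contributes $\frac12\int v_{1,x}Y^2$. Finally, for any $\eta>0$,
\[
\|F\|\|Y\|\le\eta t^{-7/8}X^2+C_\eta t^{-9/10}\rho^2\|Y\|^2 .
\]
Adding \eqref{Hest}, we conclude that for small $t$,
\[
\Xi'\le\Big(\frac1{16t}+Ct^{-9/10}\rho^2\Big)\Xi .
\]
Hence $\Xi(t)\le C(t/s)^{1/16}\Xi(s)$ for $0<s<t$. Letting $s\to0$ and using \eqref{init} gives $\Xi=0$. This proves uniqueness.

\subsection{Continuous dependence and rupture}\label{ss:cd}
A convergent sequence in $\cX$ has bounded masses, and its first components lie in a compact set. The uniform bounds of Subsection \ref{ss:ex} and uniqueness give convergence of the solutions in $C^\infty((0,T]\times\TT)$ for some $T>0$. Let $T<T'<T_*$, and let $K'$ be the compact set of Lipschitz functions $z$ with
\[
\min z\ge\tfrac12\min_{[T,T']\times\TT}h,\qquad\|z\|_{W^{1,\infty}}\le1+\max_{[T,T']}\|h\|_{W^{1,\infty}}.
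\]
Restarting the argument with $K'$ extends the convergence to $(0,T']$ in finitely many steps of equal length.

Now suppose that $T_*<\infty$ and $\min h(t_i)\ge c>0$ along a sequence $t_i\to T_*$. By \eqref{energy}, $h(t_i)$ is bounded in $H^1$, so it lies in a compact subset of $C(\TT;(0,\infty))$. Proposition \ref{P} then continues the solution from each $t_i$ for a fixed time, which is impossible. Thus (a) holds whenever $T_*<\infty$.

\subsection{Convergence of global solutions}
We need the following coercivity property.

\begin{lem}\label{L:coer}
For $h\in V$ and $s=h/\bh$,
\begin{equation}\label{id}
2\sF(h)-\sI(h)=\frac{\cA}{\bh^2}\int\frac{(1-s)^3(1+s)}{s^3}\ \ge\ c\int h^{-3}-C .
\end{equation}
If $\sF$ and $\int h^{-3}$ are bounded above on a subset of $V$, then this subset is bounded in $H^1$ and bounded away from zero.
\end{lem}

\begin{proof}
Since $\int f=0$, the left side of \eqref{id} is the integral of $2W(h)-2W(\bh)-(W'(h)+W'(\bh))f$. The terms containing $\cG$ cancel, and the rest equals $\cA\bh^{-2}(s^{-3}-2s^{-2}+2-s)$. This gives \eqref{id}, because $\int s=2\pi$.

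Under the stated bounds, $\int h^{-2}$ is bounded, and hence so is $\|h_x\|$. Then $h(x)\le\min h+C|x-x_0|^{1/2}$, where $x_0$ is a minimum point. It follows that $\int h^{-3}\ge c/\min h$.
\end{proof}

Let $T_*=\infty$ and $t\ge1$. A primitive of $f$ is bounded by $2\pi\bh$, so
\[
|\sI(h)|=\Big|\int pf\Big|\le C\int|p_x|\le C\sJ^{1/2}\Big(\int h^{-3}\Big)^{1/2}.
\]
As $\sF\le\sE(1)$, inequality \eqref{id} gives
\begin{equation}\label{N}
\int h^{-3}\le C(1+\sJ),\qquad -\sE\le C+C\int h^{-2}\le C(1+\sJ)^{2/3}.
\end{equation}
If $\sE$ were unbounded below, we would have $-\sE'\ge c|\sE|^{3/2}$ for large $t$. This forces blow-up in finite time. Therefore $\sE$ decreases to a finite limit $\sE_\infty$, and $\int_1^\infty\sJ\,dt<\infty$.

By \eqref{N} and Lemma \ref{L:coer}, at the times $s\ge1$ with $\sJ(s)\le1$ the functions $h(s)$ lie in one compact set $K\subset C(\TT;(0,\infty))$. Let $T$ be the corresponding time in Proposition \ref{P}. For large $t$, the interval $[t-T,t-T/2]$ contains such a time $s$. Consequently $h\ge c$, and the solution is bounded in every $C^l$, uniformly for $t\ge1$. The function $\|p_x\|^2+\|\Gamma_x\|^2$ is then integrable and uniformly continuous in time, so it tends to zero. Thus $\Gamma\to\bG$ in $C^\infty$, and every limit point $h_\infty$ of $h(t)$ gives a steady state with $\sF(h_\infty)=\sE_\infty$.

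It remains to show that there is only one limit point. The functional $\sF$ is real analytic on $V$, and $h_\infty$ is a critical point. The second derivative $\sF''(h_\infty)$ is a compact perturbation of $-\cS\pax^2$, so it is Fredholm of index zero from the mean-zero subspace of $H^1$ to its dual. Under these conditions the \L ojasiewicz--Simon inequality \cite{Ch,FM} provides $\theta\in(0,1/2]$ such that, for $h$ near $h_\infty$ in $H^1$,
\[
|\sF(h)-\sF(h_\infty)|^{1-\theta}\le C\|\sF'(h)\|_{H^{-1}}\le C\|p_x\| .
\]
Also $\int\Gamma\log(\Gamma/\bG)\le C\|\Gamma_x\|^2$. While $h(t)$ is near $h_\infty$, we thus have $(\sE-\sE_\infty)^{1-\theta}\le C\sJ^{1/2}$. Unless the solution is already stationary, it follows that
\[
\|h_t\|_{H^{-1}}\le C\sJ^{1/2}\le-C\ddt(\sE-\sE_\infty)^\theta .
\]
On the closure of the orbit, the $H^{-1}$ and $C^\infty$ topologies coincide. Starting from a late time at which $h$ is close to $h_\infty$, the last inequality keeps $h$ near $h_\infty$ and shows that the orbit has finite length in $H^{-1}$. Hence $h(t)\to h_\infty$ in $C^\infty$. This proves (b) and Theorem \ref{T1}. \qed

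\section{Proof of Theorem \ref{T2}: Decay and rupture near the flat state}\label{S:2}

\subsection{Exponential trend to equilibrium}
Let $\kappa>0$. If $\cS=0$, system \eqref{sys} has the form treated in Lemma \ref{L:cont}, with $n=1$ and
\[
B=\begin{pmatrix}mW''(h)&h^2/2\\ \Gamma h^2W''(h)/2&h\Gamma+\cD\end{pmatrix},\qquad\det B=a\,mW''(h).
\]
The trace and the determinant are positive near the flat state. So uniqueness and continuous dependence near the flat state hold for $\cS=0$ too, by Lemma \ref{L:cont} and the restarting argument of Subsection \ref{ss:cd}.

For $\cS\ge0$, put $w=(h-\bh,\Gamma-\bG)$ and write \eqref{sys} as $w_t+Lw=F(w)$, where $F$ is at least quadratic. The symbol of $L$ at frequency $n\ne0$ is $n^2MP_n$, where
\[
M=\begin{pmatrix}\bh^3/3&\bG\bh^2/2\\ \bG\bh^2/2&\bG(\bh\bG+\cD)\end{pmatrix},\qquad
P_n=\begin{pmatrix}\cS n^2+W''(\bh)&0\\0&1/\bG\end{pmatrix}.
\]
Both matrices are positive definite, and $MP_1$ is the matrix \eqref{matrix}. Hence $M\ge\lambda_\sharp P_1^{-1}\ge\lambda_\sharp P_n^{-1}$. For $l\ge1$ define a Hilbert norm by
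\[
|w|_l^2=\sum_{n\ne0}n^{2l}\langle P_n\hat w(n),\hat w(n)\rangle .
\]
In this norm $L$ is symmetric and $L\ge\lambda_\sharp$. If $h\ge\bh/2$ and $\|w\|_{H^{l+20}}\le1$, interpolation gives $|F(w)|_l\le C\|w\|_{H^{l+5}}^2\le C|w|_l^{3/2}$. Under these conditions,
\begin{equation}\label{ode}
\ddt|w|_l\le-\lambda_\sharp|w|_l+C_l|w|_l^{3/2}.
\end{equation}

We apply continuous dependence at the flat state twice. First, there is $\eta>0$ with $C_1\eta^{1/2}\le\lambda_\sharp/2$ such that, whenever $|w(s)|_1\le\eta$, the solution exists up to time $s+2$ and satisfies $h\ge\bh/2$ and $\|w\|_{H^{21}}\le1$ on $[s+1,s+2]$. Second, for all data in a neighbourhood of the flat state in $\cX_\sharp$, these two bounds and $|w|_1\le\eta/2$ hold on $[1,2]$.

For such data, \eqref{ode} holds with $l=1$ as long as $|w|_1\le\eta$, and it shows that $|w|_1$ decreases. The solution is therefore global, with $|w|_1\le Ce^{-\lambda_\sharp t/2}$. By continuous dependence, $w(t)\to0$ in $C^\infty$. Thus \eqref{ode} holds for each $l$ at large times. It gives first $|w|_l\le Ce^{-\lambda_\sharp t/2}$. Then $|w|_l^{1/2}$ is integrable in time, and \eqref{ode} gives $|w|_l\le Ce^{-\lambda_\sharp t}$. This is \eqref{decay}.

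To see that the rate is optimal, take $w(0)=\mu\xi\cos x$, where $\xi$ is an eigenvector of \eqref{matrix} for $\lambda_\sharp$ and $\mu>0$ is small. By continuous dependence in smooth norms, \eqref{ode} with $l=1$ holds from $t=0$. So $|w|_1\le C\mu e^{-\lambda_\sharp t}$. The component $\alpha(t)$ of $w$ along $\xi\cos x$ satisfies $\alpha(0)=\mu$ and
\[
|\alpha'+\lambda_\sharp\alpha|\le C\mu^{3/2}e^{-3\lambda_\sharp t/2}.
\]
Hence $\alpha(t)\ge\frac\mu2e^{-\lambda_\sharp t}$ for small $\mu$. This proves (i).

\subsection{Rupture}
Let $\cS>0$. For power-law potentials, comparisons like the following one are due to Laugesen \& Pugh \cite{LP}.

\begin{lem}\label{L:ss}
For any value of $\kappa$, every nonflat steady state has $\sF(h)>0$.
\end{lem}

\begin{proof}
We have $\sI(h)=0$. The function $(1+s)/s^3$ is decreasing and equals $2$ at $s=1$. So \eqref{id} gives $\sF(h)\ge-\cA\bh^{-5}\int f^3$, and it suffices to show that $\int f^3<0$.

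Let $[z_-,z_+]$ be the range of $f$. Integrating the equation $p=\text{const}$ once gives $f_x^2=Q(f)$, where $Q(z_\pm)=0$, $Q>0$ on $(z_-,z_+)$, and $Q'''(z)=\frac2\cS W'''(\bh+z)>0$. The distribution of the values of $f$ has a density proportional to $\varrho=Q^{-1/2}\mathbf 1_{(z_-,z_+)}$.

Let $\frac12(z_-+z_+)\le z_0<z_+$. The function $\tau\mapsto Q(z_0+\tau)-Q(z_0-\tau)$ is strictly convex on $[0,z_+-z_0]$. It vanishes at the left endpoint and is nonpositive at the right one. Therefore
\[
\varrho(z_0+\tau)>\varrho(z_0-\tau)\qquad\text{for }0<\tau<z_+-z_0 .
\]
Taking for $z_0$ the midpoint shows that the mean of $f$, which is zero, exceeds the midpoint. We may thus take $z_0=0$. Then $\Delta(\tau)=\varrho(\tau)-\varrho(-\tau)$ is positive for $0<\tau<z_+$ and nonpositive for $\tau>z_+$. Since $\int_0^\infty\tau\Delta\,d\tau=0$,
\[
\int_\RR z^3\varrho\,dz=\int_0^\infty\tau(\tau^2-z_+^2)\Delta(\tau)\,d\tau<0 .\qedhere
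\]
\end{proof}

All steady states thus have nonnegative energy. By Theorem \ref{T1} and \eqref{energy},
\begin{equation}\label{neg}
\text{a solution whose energy is negative at some }t>0\text{ ruptures in finite time.}
\end{equation}
We have $W''''=-60\cA h^{-6}<0$ and $\int\cos^3x=0$. Taylor's formula therefore gives, for $0<\mu<\bh$,
\[
\sE(\bh+\mu\cos x,\bG)<\frac\pi2\kappa\mu^2 .
\]
If $\kappa\le0$, these smooth data have negative energy, and (ii) follows. \qed

\section{Proof of Theorem \ref{T3}: The energy threshold}\label{S:3}

\subsection{The energy inequality}
Mollification does not increase $\int\Gamma_0\log\Gamma_0$, and it approximates $h_0$ in $H^1$. Continuous dependence and \eqref{energy} thus give $\sE(t)\le\sE_0$ for $t>0$. Together with \eqref{neg}, this proves (i).

The entropy is lower semicontinuous for weak-$*$ convergence, and $h(t)\to h_0$ uniformly. Hence $\limsup_{t\to0}\|h_x(t)\|\le\|h_{0,x}\|$. It follows that $h\in C([0,T_*);V)$.

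\subsection{The level $d$}
Let $\kappa>0$, and let $f\ne0$ be a function in $H^1$ with mean zero. As long as $\bh+\tau f>0$, we have $\frac d{d\tau}\sF(\bh+\tau f)=\tau\gamma(\tau)$, where
\[
\gamma(\tau)=\tau^{-2}\sI(\bh+\tau f)=\int\Big(\cS f_x^2+f^2\int_0^1W''(\bh+\sigma\tau f)\,d\sigma\Big).
\]
The function $\gamma$ is strictly concave, because $W''''<0$. Also $\gamma(0)\ge\kappa\|f\|^2>0$. By Lemma \ref{L:coer}, $\gamma\to-\infty$ as $\min(\bh+\tau f)\to0$. So $\gamma$ has exactly one positive zero $\tau_f$, and $\gamma'(\tau_f)<0$. Along the ray, $\sF$ attains its maximum at $\tau_f$, and this maximum is positive. The formula for $\gamma(1)$ also shows that $\sI(\bh+f)>0$ when $\|f\|_\infty>0$ is small.

Let $h_i=\bh+f_i$ be a minimizing sequence for $d$. By Lemma \ref{L:coer}, a subsequence converges weakly in $H^1$ and uniformly to some $\bh+f\in V$. The last observation gives $f\ne0$. Lower semicontinuity gives $\sI(\bh+f)\le0$, so $\tau_f\le1$. Hence
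\[
d\le\sF(\bh+\tau_ff)\le\liminf\sF(\bh+\tau_ff_i)\le\liminf\sF(h_i)=d .
\]
Thus $d$ is attained at some $h_*=\bh+f_*$, and $d>0$.

Since $\sI'(h_*)f_*<0$, the Lagrange multiplier rule applies and gives $\sF'(h_*)=\nu\sI'(h_*)$. Testing with $f_*$ yields $\nu=0$. So $(h_*,\bG)$ is a steady state of energy $d$. Every nonflat steady state satisfies $\sI=0$ and therefore has energy at least $d$.

\subsection{Global existence or rupture}
The sets
\[
V_+=\{h\in V:\sF<d,\ \sI\ge0\},\qquad V_-=\{h\in V:\sF<d,\ \sI<0\}
\]
are disjoint. Both are open, because the only point with $\sF<d$ and $\sI=0$ is $\bh$, which is interior to $V_+$. If $\sE_0<d$, the continuous curve $h(t)$ stays in $V_+\cup V_-$, and so it stays in one of the two sets. Moreover, a global solution with $\sE_0<d$ can only converge to the flat state.

By Lemma \ref{L:coer}, the elements of $V_+$ are uniformly bounded away from zero. A solution in $V_+$ is therefore global, and it converges to the flat state. It eventually enters the neighbourhood of Theorem \ref{T2}(i), which gives \eqref{decay}. A solution in $V_-$ cannot converge to $\bh\in V_+$, so it ruptures in finite time. This proves Theorem \ref{T3}. \qed

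\subsection{Proof of Corollary \ref{C}}
By uniqueness, the solution keeps the period $2\pi/N$. As long as $s=h/\bh\ge\theta$, we have
\[
(W'(h)-W'(\bh))f=\big(\cG-\cA\bh^{-4}(s^{-1}+s^{-2}+s^{-3})\big)f^2\ge\cG_\theta f^2 .
\]
Hence $\sI(h)\ge\mathcal Q(f):=\int(\cS f_x^2+\cG_\theta f^2)$. Integration along the ray from $\bh$ to $h$ gives $\sF(h)\ge\frac12\mathcal Q(f)$. Let $\Sigma$ be the sum in the corollary. The Cauchy--Schwarz inequality for the Fourier series of $f$ yields
\[
\|f\|_\infty^2\le\frac{\Sigma}{2\pi}\mathcal Q(f)\le\frac{\Sigma}{\pi}\sE_0<(1-\theta)^2\bh^2 .
\]
By continuity, $h$ stays above $\theta\bh$. Theorem \ref{T1} shows that the solution is global and converges to a steady state. For this steady state $0=\sI\ge\mathcal Q(f)$, so $f=0$. \qed

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. 133, pages 9--126, 1993.

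\bibitem{Bian} S.~Bian. Sharp threshold for a one-dimensional thin film equation in the supercritical case. arXiv:2605.15634, 2026.

\bibitem{B} G.~Bruell. Well-posedness and stability for a mixed order system arising in thin film equations with surfactant. \emph{Math. Nachr.}, 293, 2020. arXiv:1908.10230.

\bibitem{BG} G.~Bruell and R.~Granero-Belinch\'on. On a thin film model with insoluble surfactant. \emph{J. Differential Equations}, 268:7582--7608, 2020. Statements are quoted from arXiv:1908.06406.

\bibitem{Cal} C.~P. Calder\'on. Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$. \emph{Trans. Amer. Math. Soc.}, 318:179--200, 1990.

\bibitem{CHN} K.~Chen, R.~Hu, and Q.-H. Nguyen. Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry. arXiv:2407.05313, 2024.

\bibitem{Ch} R.~Chill. On the \L ojasiewicz--Simon gradient inequality. \emph{J. Funct. Anal.}, 201:572--601, 2003.

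\bibitem{CK} K.-S. Chou and Y.-C. Kwong. Finite time rupture for thin films under van der Waals forces. \emph{Nonlinearity}, 20:299--317, 2007.

\bibitem{CT} M.~Chugunova and R.~M. Taranets. Nonnegative weak solutions for a degenerate system modeling the spreading of surfactant on thin films. \emph{Appl. Math. Res. Express}, (1):102--126, 2013.

\bibitem{Ei} S.~D. Eidelman. \emph{Parabolic Systems}. North-Holland, 1969.

\bibitem{EHLW11} J.~Escher, M.~Hillairet, Ph.~Lauren\c{c}ot, and Ch.~Walker. Global weak solutions for a degenerate parabolic system modeling the spreading of insoluble surfactant. \emph{Indiana Univ. Math. J.}, 60:1975--2019, 2011.

\bibitem{EHLW12} J.~Escher, M.~Hillairet, Ph.~Lauren\c{c}ot, and Ch.~Walker. Weak solutions to a thin film model with capillary effects and insoluble surfactant. \emph{Nonlinearity}, 25:2423--2441, 2012.

\bibitem{FM} P.~M.~N. Feehan and M.~Maridakis. \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces. \emph{J. Reine Angew. Math.}, 765, 2020. arXiv:1510.03817.

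\bibitem{Fr} A.~Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{GW} H.~Garcke and S.~Wieland. Surfactant spreading on thin viscous films: nonnegative solutions of a coupled degenerate system. \emph{SIAM J. Math. Anal.}, 37:2025--2048, 2006.

\bibitem{JG} O.~E. Jensen and J.~B. Grotberg. Insoluble surfactant spreading on a thin viscous film: shock evolution and film rupture. \emph{J. Fluid Mech.}, 240:259--288, 1992.

\bibitem{KL} H.~Koch and T.~Lamm. Geometric flows with rough initial data. \emph{Asian J. Math.}, 16:209--235, 2012.

\bibitem{LP} R.~S. Laugesen and M.~C. Pugh. Energy levels of steady states for thin-film-type equations. \emph{J. Differential Equations}, 182:377--415, 2002.

\bibitem{PS} L.~E. Payne and D.~H. Sattinger. Saddle points and instability of nonlinear hyperbolic equations. \emph{Israel J. Math.}, 22:273--303, 1975.

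\bibitem{Si} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math. (2)}, 118:525--571, 1983.

\end{thebibliography}

\end{document}
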